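\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath,times}
\usepackage[noadjust]{cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Centralized MSR codes for many failures: From exponential to polynomial node size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study MDS codes of length $n$ and dimension $k$ that repair any $h$ failed nodes from any $d$ helper nodes with optimal bandwidth under the \emph{centralized model}. The known constructions for general parameters have node size (or sub-packetization) at least $2^{n/2}$, however large $h$ is.

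We show that additional failures allow a smaller exponent. Let $t=d-k+h$. For all admissible parameters we construct optimal codes of node size $\exp(O((n/t)\log^2 t))$. We also give explicit optimal codes of node size $\mu\binom{\mu t}{\mu h}$, where $\mu=\lceil (n-h+1)/t\rceil$. If a constant fraction of the nodes fail, then the node size is quasi-polynomial in $n$ for every $d$, and polynomial when $d-k$ is bounded. Under the \emph{cooperative model}, the bandwidth of the same codes is within a factor $1+(d-k)/d$ of the cut-set bound.
\end{abstract}

\section{Introduction}\label{sect:intro}

A storage system based on an $(n,k)$ Maximum Distance Separable (MDS) code survives the loss of any $r:=n-k$ nodes, which is the best possible for its storage overhead. The cost of replacing lost nodes is measured by the \emph{repair bandwidth}, the amount of data transmitted during the repair. Dimakis et al.\ \cite{Dimakis10} proved a lower bound on this quantity, the \emph{cut-set bound}. MDS codes that attain it are called \emph{minimum storage regenerating} (MSR) codes.

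Two models are used when several nodes fail. Under the \emph{centralized model} \cite{Cadambe13,Ye16}, a single repair center downloads data from the helper nodes and rebuilds all the failed nodes. Under the \emph{cooperative model} \cite{Shum13,Ye19}, the replacement nodes download data separately, and the traffic among them is counted as well.

We work with linear $(n,k,l)$ MDS array codes over a finite field $\FF$. A codeword is a tuple $(C_1,\dots,C_n)$ of vectors $C_i\in\FF^l$. Any $k$ of them can be chosen freely and determine the rest. The number $l$ is the \emph{node size}, or \emph{sub-packetization}. We write $[n]=\{1,\dots,n\}$, and we denote the set of failed nodes by $\cF\subseteq[n]$ and the set of helper nodes by $\cR\subseteq[n]\setminus\cF$. Throughout the paper,
$$
|\cF|=h\ge1,\qquad |\cR|=d,\qquad k<d\le n-h,\qquad a:=d-k,\qquad t:=d-k+h .
$$
In particular, $2\le t\le r$. Logarithms written $\log$ are to the base $2$.

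\begin{theorem}[Cut-set bound \cite{Dimakis10,Cadambe13,Shum13,Ye19}]\label{thm:cut}
Let $h\le k$. For every $(n,k,l)$ MDS array code, the repair of $h$ nodes from $d$ helper nodes requires the transmission of at least $dhl/t$ symbols of $\FF$ under the centralized model, and at least $h(d+h-1)l/t$ symbols under the cooperative model.
\end{theorem}

For $h>k$ it is cheaper to download the whole file, so $h\le k$ is the case of interest. Our proofs do not use this assumption.

\begin{definition}[$(h,d)$-MSR code]
An $(n,k,l)$ MDS array code is an \emph{$(h,d)$-MSR code} under the centralized model if, for every choice of $\cF$ and $\cR$, the nodes in $\cF$ can be recovered by downloading $hl/t$ symbols from each node in $\cR$. The code has \emph{optimal access} if the downloaded symbols are stored coordinates of the helper nodes.
\end{definition}

From now on the centralized model is meant unless we say otherwise.

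The main obstacle to the use of these codes is their node size. Ye and Barg \cite{Ye16} constructed $(h,d)$-MSR codes for all parameters with $l=\lcm(a+1,\dots,a+h)^n$. Ye \cite{Ye20} reduced this to $t(a+1)^n$. His codes are optimal under the cooperative model, and hence also under the centralized model by \cite[Theorem~2]{Ye19}. The node size was reduced further in \cite{Li23,Zhang24} when $\gcd(a,h)>1$, and Zhang, Li and Hu \cite{ZLH24} reached $t(a+1)^{\lceil n/2\rceil}$ under both models. All these sizes are at least $2^{n/2}$. Product-matrix codes give a small node size for multiple failures, but only at low rate \cite{Rashmi11,Zorgui19}.

For one failure the situation is better. Node size $t^{\lceil n/(t+1)\rceil}$ is achievable \cite{LWHY23}, and there are codes of polynomial node size at constant rate \cite{Sasid15,Duursma21,Wang26}. These savings require many more than $k$ helper nodes, because $t=d-k+1$ when $h=1$. This leaves the question of whether a large number of \emph{failed} nodes can play the same role as a large number of extra helpers. Our main result says that it can.

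\begin{theorem}\label{thm:main}
For all $n,k,h,d$ with $k<d\le n-h$, there is an $(h,d)$-MSR code whose node size $l$ satisfies
\begin{equation}\label{eq:main}
\log l\;\le\; c\cdot\frac nt\cdot\log t\cdot\min\Big\{a,\ \log\Big(2+\frac ha\Big)\Big\},
\end{equation}
where $c$ is an absolute constant.
\end{theorem}

In particular, $l=\exp(O((n/t)\log^2t))$ in all cases. Suppose that $t\ge\epsilon n$ for a fixed $\epsilon>0$, which holds whenever a constant fraction of the nodes fail. Then $l=n^{O(\log n)}$, and $l$ is polynomial in $n$ if $a=O(1)$ or $h=O(a)$. There is no restriction on the rate, and any number of surviving nodes may take no part in the repair.

The two terms of the minimum in \eqref{eq:main} come from two constructions. The first one is explicit and has node size
\begin{equation}\label{eq:size}
l=\mu\binom{\mu t}{\mu a},\qquad \mu:=\Big\lceil\frac{n-h+1}{t}\Big\rceil .
\end{equation}
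For fixed $a$ and $h$ this is $2^{(H(a/t)+o(1))n}$, where $H$ is the binary entropy function. The exponent is smaller than that of \cite{ZLH24} for every $h$ when $a\ge4$, and for $h\ge9$ when $d=k+1$. The gain is visible at moderate lengths. For $(n,k,d,h)=(40,24,25,13)$, formula \eqref{eq:size} gives $l=756$, and a field of size $2^{46}$ suffices. The code of \cite{ZLH24} has $l=14\cdot2^{20}$, over a much smaller field. Our second construction has optimal access and is obtained by a generic choice of coefficients. Table~\ref{table:parameters} compares the node sizes.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & repair model & node size & scaling for $d=k+1$, $h=\epsilon n$\\
\hline
Ye--Barg \cite{Ye16} & centralized & $\lcm(a+1,\dots,a+h)^n$ & $2^{\Theta(n^2)}$\\
\hline
Ye \cite{Ye20} & both & $t(a+1)^n$ & $2^{\Theta(n)}$\\
\hline
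Zhang \cite{Zhang24} & centralized & $(t/\delta)(a/\delta+1)^n$, $\delta=\gcd(a,h)$ & $2^{\Theta(n)}$\\
\hline
Zhang--Li--Hu \cite{ZLH24} & both & $t(a+1)^{\lceil n/2\rceil}$ & $2^{\Theta(n)}$\\
\hline
Construction~\ref{cons:2} & centralized & $\mu\binom{\mu t}{\mu a}$ & $n^{O(1)}$\\
\hline
Construction~\ref{cons:3} & centralized & $\exp(O(\frac nt\log t\,\log(2+\frac ha)))$ & $n^{O(\log n)}$\\
\hline
\end{tabular}
\caption{Node size of $(h,d)$-MSR codes for general parameters. Here $a=d-k$ and $t=d-k+h$.}\label{table:parameters}
\end{table}

We now explain where the saving comes from. In \cite{Ye16,Ye20}, the coordinates of a node are indexed by strings with one digit for each of the $n$ nodes. A failed node is recognized by varying its digit, and these $n$ digits force an exponential node size. When $h$ is much larger than $a$, however, a helper withholds only a fraction $a/t$ of its content. Our first construction uses this fact. It starts from an interleaved Reed--Solomon code and adds to the contribution of each node a term that depends on only a fraction $a/t$ of that node. The withheld subspace is annihilated by the added term of every surviving node, but is mapped injectively by the added term of every failed node. An exterior power of a space of polynomials has such a subspace for every set $\cF$. In the second construction, coordinates are indexed essentially by small sets of nodes, and a helper reads the coordinates whose index meets $\cF$.

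Several ingredients have precedents. Exterior powers were used to build regenerating codes in \cite{Duursma21,Moulin}, and the repair of several failures in those codes was considered in \cite{Moulin}. Indexing coordinates by sets of nodes goes back to layered codes \cite{Tian15}. Parity checks that couple a coordinate to its neighbors, with generic coefficients, appear in \cite{Sasid15}. Lemma~\ref{lem:wedge} below is a form of the known nonsingularity of the Koszul flattening of polynomial multiplication; see \cite[Chapter~14]{GKZ} and \cite{DM18}. We include a direct proof.

Our codes are also close to optimal under the cooperative model.

\begin{corollary}\label{cor:coop}
The codes of Theorem~\ref{thm:main} can be repaired under the cooperative model with bandwidth less than $1+a/d$ times the cooperative cut-set bound.
\end{corollary}
\begin{proof}
One replacement node downloads $dhl/t$ symbols, recovers all $h$ nodes, and sends $l$ symbols to each of the other replacement nodes. The total exceeds $h(d+h-1)l/t$ by $(h-1)al/t$. The relative excess is $\frac{(h-1)a}{h(d+h-1)}<\frac ad$.
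\end{proof}

Three things are not achieved here. First, we do not attain the cooperative cut-set bound exactly. Second, we do not prove a matching lower bound. The factor $n/t$ in \eqref{eq:main} cannot be removed in general, since Alrabiah and Guruswami \cite{AG19} showed that $\log l=\Omega(k/r)$ for $h=1$ and $d=n-1$. Lower bounds for several failures under optimal access were given in \cite{WZH25}. We do not know whether the logarithmic factors in \eqref{eq:main} are needed. Third, our fields are large. One field symbol takes $O(n+\log l)$ bits, so a node of polynomial size does consist of polynomially many bits.

Section~\ref{sect:simple} illustrates the first construction in its simplest case. Section~\ref{sect:hd} gives this construction for all $h$ and $d$. Section~\ref{sect:access} gives the optimal-access construction and completes the proof of Theorem~\ref{thm:main}.

\section{Construction of $(h,k+1)$-MSR codes of length $n\le 2h$}\label{sect:simple}

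Let $d=k+1$ and $n\le2h$, so that $t=h+1$. These conditions imply $h>k$, so this case is only an illustration. Each node stores a polynomial $C_i\in\FF[x]$ of degree at most $h$. Thus $l=h+1$, and each helper may send $h$ symbols.

\begin{construction}\label{cons:1}
Let $\lambda_0,\lambda_1,\dots,\lambda_n$ be distinct elements of $\FF$, let $\gamma\in\FF$ be nonzero, and put $g_i=\sum_{e=0}^{h-1}\lambda_i^ex^e$. The code is defined by
\begin{align}
\sum_{i=1}^n\lambda_i^p\,C_i&=0\qquad\text{for }p=0,1,\dots,r-2,\label{eq:w1}\\
\sum_{i=1}^n\lambda_i^{r-1}C_i+\gamma\sum_{i=1}^nC_i(\lambda_i)\,g_i&=0.\label{eq:w2}
\end{align}
\end{construction}

For $\gamma=0$ these equations would define an interleaved Generalized Reed--Solomon code. The MDS property persists for a suitable nonzero $\gamma$, as Lemma~\ref{lem:mds} below shows.

Given $\cF$, let
$$
w=(x-\lambda_0)^{2h-n}\prod_{i\in[n]\setminus\cF}(x-\lambda_i).
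$$
This polynomial has degree $h$, and for $i\in[n]$ it vanishes at $\lambda_i$ exactly when $i\notin\cF$. Write $C_i=z_i+y_iw$ with $\deg z_i<h$ and $y_i\in\FF$. Helper $i$ sends the remainder $z_i$.

The remainders satisfy \eqref{eq:w1}. There are $n-d=r-1$ missing remainders, so all of them can be computed. Next, reduce \eqref{eq:w2} modulo $w$. Since $C_i(\lambda_i)=z_i(\lambda_i)+y_iw(\lambda_i)$, the only unknown term in the result is
$$
\gamma\sum_{j\in\cF}y_j\,w(\lambda_j)\,g_j .
$$
The $h$ polynomials $g_j$, $j\in\cF$, are linearly independent. Hence this sum determines every $y_j$ with $j\in\cF$, and the repair is complete.

The restriction $n\le2h$ arises because $w$ needs $n-h$ roots, while it must span a fraction $1/t$ of the node. In the next section we use polynomials of higher degree, and we restore the required fraction by passing to an exterior power.

\section{Construction of $(h,d)$-MSR codes for general $h$ and $d$}\label{sect:hd}

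Let $\mu$ be as in \eqref{eq:size}, and put
$$
N:=\mu t\ge n-h+1,\qquad m:=\mu a .
$$
Then $N-m=\mu h$. Let $W$ be the space of polynomials in $\FF[x]$ of degree less than $N$, and let $W'\subset W$ be the space of those of degree less than $N-1$. Node $i$ stores
$$
C_i=(c_{i,1},\dots,c_{i,\mu}),\qquad c_{i,\nu}\in\Lambda^mW,
$$
where $\Lambda^mW$ is the $m$th exterior power of $W$. The node size is therefore $l=\mu\binom Nm$.

Choose distinct elements $\alpha_0,\alpha_1,\dots,\alpha_n$ of $\FF$. For $i\in[n]$, let $\iota_i$ be the contraction with evaluation at $\alpha_i$. This is the linear map that lowers the exterior degree by one according to
$$
\iota_i(f_1\wedge\dots\wedge f_q)=\sum_{e=1}^q(-1)^{e-1}f_e(\alpha_i)\,f_1\wedge\dots\wedge f_{e-1}\wedge f_{e+1}\wedge\dots\wedge f_q .
$$
Choose also $n\mu$ distinct elements $\lambda_{i,\nu}\in\FF$, for $i\in[n]$ and $\nu\in[\mu]$, and put
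$$
g_{i,\nu}=\sum_{e=0}^{\mu h-1}\lambda_{i,\nu}^e\,x^e .
$$
Any $\mu h$ of these polynomials are linearly independent, since their coefficients form a Vandermonde matrix. For $0\le p<m$, the degree of $x^pg_{i,\nu}$ is at most $m+\mu h-2=N-2$, so $x^pg_{i,\nu}\in W'$.

\begin{construction}\label{cons:2}
Let $\gamma\in\FF$ be nonzero. The code $\cC$ is defined by the following equations in $\Lambda^mW$, where the sums run over $i\in[n]$ and $\nu\in[\mu]$:
\begin{align}
\sum_{i,\nu}\lambda_{i,\nu}^p\,c_{i,\nu}&=0&&\text{for }0\le p<(n-d)\mu,\label{eq:c1}\\
\sum_{i,\nu}\lambda_{i,\nu}^{(n-d)\mu+p}\,c_{i,\nu}+\gamma\sum_{i,\nu}(x^pg_{i,\nu})\wedge\iota_i(c_{i,\nu})&=0&&\text{for }0\le p<m.\label{eq:c2}
\end{align}
\end{construction}

There are $(n-d)\mu+m=r\mu$ equations in $\Lambda^mW$, that is, $rl$ scalar equations.

\begin{lemma}\label{lem:mds}
The code $\cC$ is an $(n,k,l)$ MDS array code in each of the following cases.
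\begin{enumerate}
\item The element $\gamma$ lies outside a certain set of at most $al\binom nk$ elements. A nonzero such $\gamma$ exists if $|\FF|\ge al\binom nk+2$.
\item All the $\alpha_i$ and $\lambda_{i,\nu}$ lie in a subfield $\FF_0$, and $\gamma$ has degree greater than $al$ over $\FF_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a set of $r$ nodes, and consider the $rl\times rl$ submatrix of the parity check matrix formed by their columns, using the monomial basis of $\Lambda^mW$. The element $\gamma$ occurs linearly, and in only $m\binom Nm=al$ rows. So the determinant is a polynomial in $\gamma$ of degree at most $al$. At $\gamma=0$ the submatrix is the tensor product of an identity matrix and an $r\mu\times r\mu$ Vandermonde matrix with distinct points. The polynomial is therefore nonzero.

There are $\binom nk$ such polynomials, and the code is MDS if none of them vanishes at $\gamma$. This proves the first case. In the second case the polynomials have coefficients in $\FF_0$, so $\gamma$ is not a root of any of them.
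\end{proof}

A field with $al\binom nk+2$ elements is large enough to contain the $\alpha_i$ and the $\lambda_{i,\nu}$, because $l\ge2\mu$ and $\binom nk\ge n$. The second case gives an explicit choice of $\gamma$, at the price of a larger field.

The repair rests on the following lemma, which is valid in every characteristic.

\begin{lemma}\label{lem:wedge}
Let $g_1,\dots,g_q\in\FF[x]$ be linearly independent, and let $y_1,\dots,y_q\in\Lambda^{m-1}\FF[x]$. If
\begin{equation}\label{eq:wedge}
\sum_{b=1}^q(x^pg_b)\wedge y_b=0\qquad\text{for }p=0,1,\dots,m-1,
\end{equation}
then $y_1=\dots=y_q=0$.
\end{lemma}
\begin{proof}
For $u\ge0$, define a linear map $D_u:\Lambda^u\FF[x]\to\FF[x_1,\dots,x_u]$ by
$$
D_u(f_1\wedge\dots\wedge f_u)=\det\big(f_i(x_j)\big)_{i,j\in[u]} .
$$
The basis vectors $x^{e_1}\wedge\dots\wedge x^{e_u}$ with $e_1<\dots<e_u$ are mapped to nonzero polynomials, no two of which share a monomial. So $D_u$ is injective.

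Put $Y_b=D_{m-1}(y_b)$, and for $e\in[m]$ define
$$
G_e=(-1)^{e-1}\sum_{b=1}^qg_b(x_e)\,Y_b(x_1,\dots,x_{e-1},x_{e+1},\dots,x_m).
$$
Apply $D_m$ to \eqref{eq:wedge} and expand each determinant along its first row. This gives
$$
\sum_{e=1}^mx_e^p\,G_e=0\qquad\text{for }p=0,1,\dots,m-1 .
$$
The Vandermonde matrix $(x_e^p)$ is invertible over the field $\FF(x_1,\dots,x_m)$, so every $G_e$ is zero. In particular,
$$
\sum_{b=1}^q g_b(x_1)\,Y_b(x_2,\dots,x_m)=0 .
$$
Consider the coefficient of any fixed monomial in $x_2,\dots,x_m$. Since the $g_b$ are linearly independent, this monomial does not occur in any $Y_b$. Hence $Y_b=0$, and so $y_b=0$, for all $b$.
\end{proof}

We now describe the repair of $\cF$ from $\cR$. Let
$$
w=(x-\alpha_0)^{N-1-(n-h)}\prod_{i\in[n]\setminus\cF}(x-\alpha_i).
$$
The exponent is nonnegative by the choice of $\mu$. The polynomial $w$ has degree $N-1$, so $W=W'\oplus\FF w$. For $i\in[n]$,
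\begin{equation}\label{eq:roots}
w(\alpha_i)=0\quad\Longleftrightarrow\quad i\notin\cF .
\end{equation}
Every $c_{i,\nu}$ can be written uniquely as
\begin{equation}\label{eq:split}
c_{i,\nu}=z_{i,\nu}+w\wedge y_{i,\nu},\qquad z_{i,\nu}\in\Lambda^mW',\quad y_{i,\nu}\in\Lambda^{m-1}W' .
\end{equation}
The repair center downloads
\begin{equation}\label{eq:download}
\{z_{i,\nu}:\ i\in\cR,\ \nu\in[\mu]\}.
\end{equation}
The number of symbols sent by each helper is
$$
\mu\binom{N-1}m=\frac{N-m}N\,l=\frac{hl}t .
$$

\begin{lemma}\label{lem:repair}
The data in \eqref{eq:download} determine $C_j$ for every $j\in\cF$.
\end{lemma}
\begin{proof}
Let $\pi$ be the homomorphism from the exterior algebra of $W$ to that of $W'$ that fixes $W'$ and sends $w$ to zero. Then $\pi(c_{i,\nu})=z_{i,\nu}$. Applying $\pi$ to \eqref{eq:c1} gives
$$
\sum_{i,\nu}\lambda_{i,\nu}^p\,z_{i,\nu}=0\qquad\text{for }0\le p<(n-d)\mu .
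$$
Exactly $(n-d)\mu$ of the vectors $z_{i,\nu}$ have not been downloaded, and their coefficients form an invertible Vandermonde matrix. So the center can compute $z_{i,\nu}$ for all $i\in[n]$ and all $\nu\in[\mu]$.

By \eqref{eq:split} and the definition of $\iota_i$,
$$
\iota_i(c_{i,\nu})=\iota_i(z_{i,\nu})+w(\alpha_i)\,y_{i,\nu}-w\wedge\iota_i(y_{i,\nu}).
$$
Since $x^pg_{i,\nu}\in W'$, it follows that
$$
\pi\big((x^pg_{i,\nu})\wedge\iota_i(c_{i,\nu})\big)=(x^pg_{i,\nu})\wedge\big(\iota_i(z_{i,\nu})+w(\alpha_i)\,y_{i,\nu}\big).
$$
Now apply $\pi$ to \eqref{eq:c2}. All the terms that involve the $z_{i,\nu}$ are known. By \eqref{eq:roots}, the terms that involve $y_{i,\nu}$ vanish for $i\notin\cF$, whether or not $i$ is a helper. As $\gamma\ne0$, the center obtains
$$
\sum_{j\in\cF}\sum_{\nu=1}^\mu(x^pg_{j,\nu})\wedge\big(w(\alpha_j)\,y_{j,\nu}\big)\qquad\text{for }0\le p<m .
$$
The $\mu h$ polynomials $g_{j,\nu}$ with $j\in\cF$ are linearly independent. By Lemma~\ref{lem:wedge}, these $m$ sums determine all the vectors $w(\alpha_j)y_{j,\nu}$. Since $w(\alpha_j)\ne0$ for $j\in\cF$, they determine the $y_{j,\nu}$. Equation \eqref{eq:split} then gives $C_j$.
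\end{proof}

The message of a helper depends on $\cF$ but not on $\cR$. Lemmas~\ref{lem:mds} and~\ref{lem:repair} prove the following theorem.

\begin{theorem}\label{thm:explicit}
If $\gamma$ is chosen as in Lemma~\ref{lem:mds}, then the code $\cC$ of Construction~\ref{cons:2} is an $(h,d)$-MSR code of node size $\mu\binom{\mu t}{\mu a}$.
\end{theorem}

\section{Construction of optimal-access $(h,d)$-MSR codes}\label{sect:access}

Construction~\ref{cons:2} has exponential node size when $a$ and $h$ are comparable. The construction of this section covers that range. We reuse the letters $N$ and $m$ with new values.

Let $N=4n$, and regard the set $[n]$ of nodes as a subset of $[N]$. The probability that a uniformly random $u$-subset of $[N]$ avoids a given $h$-subset is
$$
\kappa(u)=\binom{N-h}u\Big/\binom Nu=\prod_{i=0}^{u-1}\Big(1-\frac h{N-i}\Big)\qquad(0\le u\le N-h).
$$
Let $m$ be the largest integer with $\kappa(m)\ge a/t$. We have $m\ge1$, because $\kappa(1)=1-h/N\ge1-h/t=a/t$. Since $\kappa(m)\le e^{-hm/N}$, we also have
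\begin{equation}\label{eq:m}
m\le\frac Nh\ln\Big(1+\frac ha\Big)\le N\ln2<3n .
\end{equation}
Here we used $1+h/a\le2^h$. In particular, $N-m>n>h$.

We need a fraction of exactly $a/t$, and $\kappa(m)$ may be larger. A second index makes the correction. Define $\eta\ge0$ by
\begin{equation}\label{eq:eta}
\kappa(m)(1-\eta)=\frac at .
\end{equation}
The maximality of $m$ gives $\kappa(m)\big(1-\frac h{N-m}\big)<\frac at$, so $\eta<h/n$. Put
$$
M=ht\binom{N-h}m,\qquad b=\frac{\eta M}h=t\binom{N-h}m-a\binom Nm .
$$
Then $b$ is a nonnegative integer and $nb\le M$. Choose disjoint sets $B_1,\dots,B_n\subseteq[M]$, each of size $b$. For a set $\cF$ of $h$ nodes, the union $B_\cF=\bigcup_{j\in\cF}B_j$ has size $\eta M$.

The coordinates of a node are indexed by
$$
\Omega=\{(X,z):\ X\subseteq[N],\ |X|=m,\ z\in[M]\}.
$$
Thus $C_i=(c_{i,\omega}:\omega\in\Omega)$ and $l=M\binom Nm$. For $i\in[n]$ and $\omega=(X,z)$, let $\Gamma_i(\omega)\subseteq\Omega$ consist of the following indices:
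\begin{itemize}
\item the index $\omega$ itself;
\item if $i\in X$, all the indices $((X\setminus\{i\})\cup\{u\},z)$ with $u\in[N]\setminus X$;
\item if $z\in B_i$, all the indices $(X,z')$ with $z'\in[M]$.
\end{itemize}

\begin{construction}\label{cons:3}
Given coefficients $\xi_{p,\omega,i,\omega'}\in\FF$, the code $\cC$ is defined by
\begin{equation}\label{eq:c3}
\sum_{i=1}^n\ \sum_{\omega'\in\Gamma_i(\omega)}\xi_{p,\omega,i,\omega'}\,c_{i,\omega'}=0\qquad\text{for all }p\in[r],\ \omega\in\Omega .
\end{equation}
\end{construction}

To repair $\cF$, the center reads from each helper the coordinates indexed by
$$
S_\cF=\{(X,z)\in\Omega:\ X\cap\cF\ne\emptyset\ \text{ or }\ z\in B_\cF\}.
$$
By \eqref{eq:eta}, the complement of $S_\cF$ is a fraction $a/t$ of $\Omega$. Therefore $|S_\cF|=hl/t$. Moreover,
\begin{equation}\label{eq:closed}
\Gamma_i(\omega)\subseteq S_\cF\qquad\text{whenever }\omega\in S_\cF\text{ and }i\notin\cF .
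\end{equation}
Indeed, passing from $\omega=(X,z)$ to an element of $\Gamma_i(\omega)$ never removes an element of $\cF$ from $X$, and it changes $z$ only if $z\in B_i$, which is disjoint from $B_\cF$.

We will show that the checks indexed by $S_\cF$ determine the failed nodes. The main step is to match the unknown symbols to these checks. The next two lemmas do this by means of a coupling.

\begin{lemma}\label{lem:couple}
Let $j$ be uniform in $\cF$, and let $X'$ be an independent uniform $m$-subset of $[N]$. There is a random set $X$, uniform among the $m$-subsets that meet $\cF$, such that either $X=X'$, or $j\notin X'$ and $X$ is obtained from $X'$ by replacing one element with $j$.
\end{lemma}
\begin{proof}
Let $E=\min\{h,m\}$. For $0\le e\le E$, put
$$
L_e=\Pr\big(|X'\cap\cF|=e\big)=\binom he\binom{N-h}{m-e}\Big/\binom Nm>0,\qquad L_{>e}=\sum_{e'>e}L_{e'} .
$$
For $0\le e<E$, the ratio of consecutive terms is
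$$
R_e:=\frac{L_{e+1}}{L_e}=(h-e)\cdot\frac{m-e}{(e+1)(N-h-m+e+1)} .
$$
Both factors are positive and decrease with $e$. Hence $R_e\le\frac{h-e}hR_0$, and $R_{e+i}\le R_i$ whenever $e+i<E$. Multiplying these inequalities gives $L_{e+u}/L_e\le\frac{h-e}h\,L_u/L_0$ for $1\le u\le E-e$. Summing over $u$, we obtain
\begin{equation}\label{eq:flow}
f_e:=\frac{L_0\,L_{>e}}{L_{>0}}\ \le\ \frac{h-e}h\,L_e\qquad\text{for }0\le e<E .
\end{equation}
Put $f_E=0$.

The right-hand side of \eqref{eq:flow} is the probability that $|X'\cap\cF|=e$ and $j\notin X'$. When this event occurs for some $e<E$, we do the following with probability $f_e/(\frac{h-e}hL_e)$: we choose a uniform element of $X'\setminus\cF$ and replace it with $j$. In all other cases we take $X=X'$.

This procedure moves probability $f_e$ from intersection size $e$ to intersection size $e+1$. Consequently $\Pr(X\cap\cF=\emptyset)=L_0-f_0=0$. For $1\le e\le E$,
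$$
\Pr\big(|X\cap\cF|=e\big)=L_e-f_e+f_{e-1}=L_e+\frac{L_0L_e}{1-L_0}=\frac{L_e}{1-L_0}.
$$
The distribution of $X$ is invariant under the permutations of $[N]$ that preserve $\cF$. So $X$ is uniform given $|X\cap\cF|$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:match}
There is a bijection $\cF\times\Omega\to[t]\times S_\cF$ such that $\omega'\in\Gamma_j(\omega)$ whenever $(j,\omega')$ is mapped to $(p,\omega)$.
\end{lemma}
\begin{proof}
Let $(j,\omega')$ be uniform in $\cF\times\Omega$, and write $\omega'=(X',z')$. We first construct a random index $\omega$ that is uniform in $S_\cF$ and satisfies $\omega'\in\Gamma_j(\omega)$.

If $\eta=0$, take $\omega=(X,z')$ with $X$ as in Lemma~\ref{lem:couple}. If $\eta>0$, toss an independent coin that shows heads with probability $\theta$, and proceed as follows.
\begin{itemize}
\item On heads, take $\omega=(X,z')$ with $X$ as in Lemma~\ref{lem:couple}.
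\item On tails, if $\omega'\in S_\cF$, take $\omega=\omega'$.
\item On tails, if $\omega'\notin S_\cF$, take $\omega=(X',z)$ with $z$ uniform in $B_j$.
\end{itemize}
In each case $\omega\in S_\cF$ and $\omega'\in\Gamma_j(\omega)$. In the third case $z$ is uniform in $B_\cF$, because $j$ is independent of $\omega'$ and of the coin. Therefore
$$
l\cdot\Pr\big(\omega=(X,z)\big)=
\begin{cases}
\dfrac{\theta}{1-\kappa(m)}+1-\theta&\text{if }X\cap\cF\ne\emptyset,\\[3mm]
\dfrac{1-\theta}{\eta}&\text{if }X\cap\cF=\emptyset\text{ and }z\in B_\cF .
\end{cases}
$$
The first expression is at most the second at $\theta=0$, and it is larger at $\theta=1$. So they are equal for some $\theta\in[0,1]$. For this $\theta$ the index $\omega$ is uniform in $S_\cF$.

Now let $P\subseteq\cF\times\Omega$. Let $Q$ be the set of all $\omega\in S_\cF$ such that $\omega'\in\Gamma_j(\omega)$ for some $(j,\omega')\in P$. In the coupling, $(j,\omega')\in P$ implies $\omega\in Q$. Hence $|P|/(hl)\le|Q|/|S_\cF|$, which means that $|P|\le t|Q|$. This is Hall's condition for the bipartite graph between $\cF\times\Omega$ and $[t]\times S_\cF$. Both sides have $hl$ vertices, so the graph has a perfect matching.
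\end{proof}

\begin{theorem}\label{thm:access}
If $|\FF|>2\cdot3^n\,rl$, then the coefficients in Construction~\ref{cons:3} can be chosen so that $\cC$ is an optimal-access $(h,d)$-MSR code. Its node size satisfies
$$
\log l=O\Big(\frac nt\,\log t\,\log\Big(2+\frac ha\Big)\Big).
$$
\end{theorem}
\begin{proof}
Regard the coefficients $\xi_{p,\omega,i,\omega'}$ as independent indeterminates. The nonzero entries of the parity check matrix are then distinct indeterminates. So a square submatrix has a nonzero determinant as soon as its rows can be matched to its columns through nonzero entries.

\emph{The MDS property.} For $r$ distinct nodes $i_1,\dots,i_r$, match the check $(p,\omega)$ to the symbol $c_{i_p,\omega}$. This shows that the $rl\times rl$ submatrix belonging to these nodes has a nonzero determinant.

\emph{Repair.} Fix $\cF$ and $\cR$, and let $\mathcal U=[n]\setminus(\cF\cup\cR)$. Then $|\mathcal U|=r-t$. Consider the $r|S_\cF|$ checks \eqref{eq:c3} with $\omega\in S_\cF$. By \eqref{eq:closed}, the only symbols of a node $i\notin\cF$ that occur in them are indexed by $S_\cF$. For $i\in\cR$ these symbols have been read. The unknown symbols are therefore those indexed by $\cF\times\Omega$ and by $\mathcal U\times S_\cF$. Their number is
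$$
hl+(r-t)|S_\cF|=r|S_\cF|,
$$
so the system is square. Lemma~\ref{lem:match} matches the symbols of the failed nodes to the checks with $p\le t$. Write $\mathcal U=\{u_1,\dots,u_{r-t}\}$, and match $c_{u_e,\omega}$ to the check $(t+e,\omega)$. Together these form a perfect matching, so the determinant of the system is a nonzero polynomial.

There are at most $2^n$ determinants of the first kind and at most $3^n$ of the second, each of degree at most $rl$. Their product is a nonzero polynomial of degree less than $|\FF|$. It takes a nonzero value at some point with coordinates in $\FF$, and this point gives the required coefficients.

\emph{Node size.} Let $\delta=\frac1h\ln(1+\frac ha)$. The inequality $\ln(1+u)\ge u/(1+u)$ gives $\delta\ge1/t$. If $h\le a$, then $\delta\le1/a\le2/t$. If $h\ge a$, then $\delta\le\frac2t\ln(1+\frac ha)$. In both cases $\delta=O(\frac1t\log(2+\frac ha))$.

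By \eqref{eq:m}, we have $m\le\delta N\le N$. The function $u\log(eN/u)$ increases on $(0,N]$, so
$$
\log\binom Nm\le m\log\frac{eN}m\le\delta N\log\frac e\delta\le4\delta n\log(et).
$$
Finally, $l\le t^2\binom Nm^2$ and $2\le t\le n$. The stated bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Theorem~\ref{thm:explicit} we have $\mu\le n/t+1\le2n/t$. The node size of that code satisfies
$$
\log l\le\log\mu+\mu a\log\frac{et}a=O\Big(\frac nt\,a\log t\Big).
$$
Take whichever of the codes of Theorems~\ref{thm:explicit} and~\ref{thm:access} has the smaller node size.
\end{proof}

\end{document}
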